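\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dv}{div}

\title{A local law for optimal quantizers\\ and higher order cubature by dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge2$, $r>0$, and let $P$ be a distribution on $\R^d$ with a smooth, positive, light-tailed density. Consider an $L^r(P)$-optimal $n$-quantizer and a cube expected to contain $N$ of its points. We show that the number of points, the distortion and the error matrix in this cube have the values predicted by Gersho's heuristics, with a relative error $O(N^{-1/(2d)})$, locally uniformly in the position of the cube. No information on the shape of the cells is needed. For $r=2$ and smooth $F$ we deduce the expansion $\E F(X)-\E F(\widehat X)=c_F\,n^{-2/d}+O(n^{-5/(2d)})$, with an explicit $c_F$. An expansion of this type is the conjecture behind Richardson--Romberg extrapolation with optimal quantizers in dimension $d\ge2$. For the Gaussian distribution, dilating the optimal grid by $\sqrt{2(d+1)/(d+2)}$ cancels the first term for all $F$ at once, so that the error of the Voronoi cubature formula drops from order $n^{-2/d}$ to $O(n^{-5/(2d)})$.
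\end{abstract}

\section{Introduction}

Let $X$ be a random vector with distribution $P=f\cdot\lambda_d$ on $\R^d$, $d\ge 2$, and let $|\cdot|$ be the Euclidean norm. Given a finite grid $\alpha\subset\R^d$, let $\pi_\alpha$ be a Borel nearest neighbour projection onto $\alpha$, and put $\widehat X^\alpha=\pi_\alpha(X)$. For $r>0$, a grid of at most $n$ points is \emph{$L^r(P)$-optimal} if it attains
\[
e_{n,r}^r(P)=\inf_{\card\alpha\le n}\int \dist(x,\alpha)^r\,dP(x).
\]
The following results are the background of this paper.

\begin{itemize}
\item \textbf{Zador's theorem and the empirical measure theorem} (see \cite{GL,LP}). Assume that $X$ has a moment of order greater than $r$. Then optimal grids $\alpha_n$ exist and have exactly $n$ points. Moreover
\begin{equation}\label{zador}
n^{r/d}e_{n,r}^r(P)\longrightarrow Q_r(P)=J_{r,d}\,\|f\|_{\frac d{d+r}},\qquad
J_{r,d}=\inf_{N\ge1}N^{r/d}e^r_{N,r}\big(U([0,1]^d)\big)>0,
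\end{equation}
and $n^{-1}\sum_{a\in\alpha_n}\delta_a$ converges weakly to $h\cdot\lambda_d$, where
\begin{equation}\label{defh}
h=f^{\frac d{d+r}}\Big/\int f^{\frac d{d+r}}\,d\lambda_d .
\end{equation}

\item \textbf{Local behaviour.} Gersho \cite{G} conjectured that the cells of $\alpha_n$ are asymptotically scaled copies of one polytope, all carrying the same distortion. This is open for $d\ge3$; see \cite{AI} for recent work. Two weaker facts are known in all dimensions. The normalized distortion measure converges weakly to $h\cdot\lambda_d$ \cite{B,DGLP}. Individual cells have the predicted mass and distortion up to constant factors \cite{GLP2}. Among \emph{lattices}, the optimal quadratic quantizer has an isotropic error \cite{ZF}.

\item \textbf{Distortion mismatch and dilatation.} Graf, Luschgy and Pag\`es \cite{GLP1} studied the $L^s$-error of $L^r$-optimal grids. Sagna \cite{S} introduced the dilated grids $\alpha_n^{\theta,\mu}=\mu+\theta(\alpha_n-\mu)$ and gave conditions for their $L^s$-rate-optimality; see also \cite{EN}. For the Gaussian distribution he singled out $\theta^\star=\sqrt{(s+d)/(r+d)}$, which produces the $L^s$-optimal point density.

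\item \textbf{Cubature.} A main motivation for the mismatch problem is the approximation of $\E F(X)$ by $\E F(\widehat X^{\alpha_n})$. For $r=2$ and smooth $F$ the error is $O(n^{-2/d})$. It is accelerated in practice by Richardson--Romberg extrapolation (see \cite{PP} and \cite[Chapter 5]{P}), which presupposes an expansion
\begin{equation}\label{conj}
\E F(X)=\E F(\widehat X^{\alpha_n})+c_F\,n^{-2/d}+O(n^{-(2+\beta)/d})\quad\text{for some }\beta>0 .
\end{equation}
Lemaire, Montes and Pag\`es \cite{LMP} obtained weak error expansions in dimension one and for product grids. For optimal grids in dimension $d\ge2$, \eqref{conj} has, to our knowledge, remained a conjecture. The term $c_F$ involves the covariance matrices of the cells, whose shapes are unknown.
\end{itemize}

Our main result, Theorem \ref{main}, determines the point density, the distortion and the error matrix of $\alpha_n$ on all scales larger than the size of a cell. It yields \eqref{conj} with $\beta=1/2$ in every dimension (Corollary \ref{corRR}). It also gives Sagna's dilatation a new use: for the Gaussian distribution, the choice $\theta^\star$ with $r=2$ and $s=d+2$ improves the \emph{order} of the cubature formula (Proposition \ref{gauss}).

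The key step is to compare $\alpha_n$ with a grid in which the points on one side of a hyperplane have been slid along it. The cost of the cut is only a surface term, so an optimal grid carries almost no shear stress. Comparison with smooth deformations then shows that the remaining scalar stress is almost constant.

Several ingredients have precedents. The decomposition into cubes with ``firewalls'' is classical \cite{GL}, and Lemma \ref{cells} is a version of the estimates of \cite{GLP1,GLP2}. Cut-and-paste proofs of equidistribution on small scales appear in \cite{ACO,AS} for other energies. The absence of shear stress at equilibrium has an analogue in the theory of elastic crystals \cite{CK}. A Zador theorem for matrix-valued distortions is proved in \cite{BP}; it concerns the total error and gives no rate.

\medskip
We work under the following hypothesis.
\begin{itemize}
\item[\textbf{(A)}] $f=e^{-U}$, where $U\in C^3(\R^d)$, the derivatives of $U$ of orders $1,2,3$ grow at most polynomially, and $x\cdot\nabla U(x)\to+\infty$ as $|x|\to\infty$.
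\end{itemize}
Then $U$ increases along rays outside a ball, and $U(x)/\log|x|\to\infty$. Consequently $f$ is bounded, each positive power of $f$ is integrable against any polynomial, and
\begin{equation}\label{rays}
U(sx)\le U(x)+C\qquad(x\in\R^d,\ 0\le s\le1).
\end{equation}

\noindent{\sc Notations}
\begin{itemize}
\item We fix $r>0$ and a sequence $(\alpha_n)$ of $L^r(P)$-optimal grids, and write $\pi_n=\pi_{\alpha_n}$ and $J=J_{r,d}$. The letters $C,c$ denote positive constants which do not depend on $n$, nor on the points, scales and test functions under consideration.

\item $\jp x=1+|x|$, and $m(A)=\int_Ah\,d\lambda_d$. For matrices, $A:B=\sum_{i,j}A_{ij}B_{ij}$.

\item The predicted spacing of the grid, the normalized error and its moments are
\[
\eta_n=(nh)^{-1/d},\qquad u_n(x)=\frac{x-\pi_n(x)}{\eta_n(x)},\qquad p_n=|u_n|^r,\qquad M_n=|u_n|^{r-2}\,u_n\otimes u_n ,
\]
with $M_n=0$ where $u_n=0$. Note that $\operatorname{tr}M_n=p_n$.

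\item For a grid $\beta$, put $\cE(\beta,A)=\int_A(\dist(x,\beta)/\eta_n(x))^r\,h(x)\,dx$. Since $f=\|f\|_{d/(d+r)}\,h^{1+r/d}$,
\begin{equation}\label{norm}
\int_A\dist(x,\beta)^r\,dP(x)=\|f\|_{\frac d{d+r}}\,n^{-r/d}\,\cE(\beta,A).
\end{equation}
So $\alpha_n$ minimizes $\cE(\cdot,\R^d)$ among grids of at most $n$ points, and $\cE(\alpha_n,A)=\int_Ap_nh$.

\item Choose $\kappa\ge0$ with $|D^jU(x)|\le C\jp x^{j\kappa}$ for $j=1,2,3$, and put $\delta(x)=c_0\jp x^{-\kappa}$. The constant $c_0\le1$ is taken so small that, on the ball $B(x,10d\,\delta(x))$, each of $\delta,f,h,\eta_n$ stays within a factor $2$ of its value at $x$. We have $\delta^j|D^jU|\le C$.
\end{itemize}

\section{Size of the cells}

\begin{lem}\label{cells}
There is a constant $C_0\ge1$ such that the following holds for all $n$.
\begin{itemize}
\item[$(a)$] If $100\,C_0\eta_n(x_0)\le\delta(x_0)$, then $|x-\pi_n(x)|\le C_0\eta_n(x_0)$ whenever $x$ or $\pi_n(x)$ lies in $B(x_0,5d\,\delta(x_0))$.
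\item[$(b)$] For every $x\in\R^d$, $\dist(x,\alpha_n)\le C\jp x$ and $|u_n(x)|\le C\jp x^{1+\kappa}$.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof}]
We first show that
\begin{equation}\label{incr}
e^r_{n,r}(P)-e^r_{n+1,r}(P)\le Cn^{-1-r/d}.
\end{equation}
By the empirical measure theorem, some fixed ball contains half of the points of $\alpha_{n+1}$ for all large $n$. Comparing volumes, we see that at least $n/4$ of them lie within $Cn^{-1/d}$ of another point of $\alpha_{n+1}$. Deleting one such point $a$ increases the distortion by at most
\[
C\int_{\{\pi_{n+1}=a\}}\big(\dist(x,\alpha_{n+1})^r+n^{-r/d}\big)\,dP(x).
\]
By \eqref{zador}, these quantities add up to at most $Cn^{-r/d}$. The smallest one gives \eqref{incr}.

Now let $D=\dist(x,\alpha_n)$ and add $x$ to $\alpha_n$. On the ball of centre $x$ and radius $\min(D/4,\delta(x))$, the distance to the grid drops from at least $3D/4$ to at most $D/4$. By \eqref{incr},
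\[
D^r\min(D,\delta(x))^d\le Cn^{-1-r/d}/f(x)=C'\eta_n(x)^{d+r}.
\]
Hence there is $C_1\ge1$ such that
\begin{equation}\label{hole}
\min\big(\dist(x,\alpha_n),\delta(x)\big)\le C_1\eta_n(x).
\end{equation}

$(a)$ Take $C_0=2C_1$. By \eqref{hole}, $\dist(\cdot,\alpha_n)\le C_0\eta_n(x_0)$ on $B(x_0,10d\,\delta(x_0))$. Suppose that $a=\pi_n(x)$ lies in $B(x_0,5d\,\delta(x_0))$. Every point of the segment $[a,x]$ has $a$ as a nearest neighbour. If $|x-a|>C_0\eta_n(x_0)$, a point of this segment at distance slightly more than $C_0\eta_n(x_0)$ from $a$ contradicts the previous bound.

$(b)$ By $(a)$, $\dist(0,\alpha_n)$ is bounded, which gives the first claim. If $C_1\eta_n(x)<\delta(x)$, then $|u_n(x)|\le C_1$ by \eqref{hole}. Otherwise $|u_n(x)|\le C\jp x/\delta(x)$.
\end{proof}

From now on we put $L=200\,C_0$.

\section{Lower and upper estimates}

\begin{defi}
Let $K=x_K+[-\ell/2,\ell/2)^d$ be a cube. Put $\eta_K=\eta_n(x_K)$ and $\varepsilon_K=\eta_K/\ell+\ell/\delta(x_K)$. We call $K$ \textbf{admissible} if $\varepsilon_K\le1/L$.
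\end{defi}

On an admissible cube, $h$ and $\eta_n$ are constant up to a factor $1+O(\varepsilon_K)$. In particular $n\,m(K)=(\ell/\eta_K)^d(1+O(\varepsilon_K))$.

\begin{lem}\label{lower}
For every admissible cube $K$,
\[
\cE(\alpha_n,K)+\frac rd\,J\,\frac{\card(\alpha_n\cap K)}n\ \ge\ \Big(1+\frac rd\Big)J\,m(K)-C\varepsilon_K\,m(K).
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $K'$ be the concentric cube of side $\ell-4C_0\eta_K$, and let $N=\card(\alpha_n\cap K)$. By Lemma \ref{cells}$(a)$, $\pi_n$ maps $K'$ into $K$. So $N\ge1$, and the definition of $J$ gives
\[
\int_{K'}\dist(x,\alpha_n)^r\,dx\ge JN^{-r/d}\lambda_d(K')^{1+r/d}.
\]
With $t=N/(n\,m(K))$, this yields $\cE(\alpha_n,K)\ge(1-C\varepsilon_K)_+\,J\,m(K)\,t^{-r/d}$. We conclude with the inequality $t^{-r/d}\ge1+\frac rd-\frac rd\,t$.
\end{proof}

\begin{lem}\label{upper}
Let $A$ be the union of a finite family of disjoint admissible cubes $K$, and put $R=\sum_K\varepsilon_Km(K)+\max_Km(K)$. For every $t\in[1/2,2]$ there is a grid $\beta$ such that
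\[
\card\beta\le n\big(t\,m(A)+CR\big),\qquad \cE(\beta,A)\le t^{-r/d}J\,m(A)+CR,
\]
and $\dist(x,\beta)\le C\eta_n(x)$ on the boundary of each cube.
\end{lem}

\begin{proof}[\textbf{Proof}]
Fix a cube $K$ of the family. Take a grid which attains the infimum defining $J$ up to a factor $1+\varepsilon_K$. Repeat it periodically, rescale it, and translate it by a vector uniformly distributed in a period. This gives a random set $\Lambda$ such that, for every $x$,
\[
\E\card(\Lambda\cap K)\le t(\ell/\eta_K)^d,\qquad \E\dist(x,\Lambda)^r\le(1+\varepsilon_K)\,t^{-r/d}J\eta_K^r .
\]
Let $K''$ be the closed concentric cube of side $\ell-2\eta_K$. Let $W$ be an $\eta_K$-net of $\partial K''$ with at most $C(\ell/\eta_K)^{d-1}$ points, and put $\beta_K=(\Lambda\cap K)\cup W$.

If $x\in K''$ and $a\notin K$, the segment $[x,a]$ meets $\partial K''$ at a point $z$ with $|z-a|\ge\eta_K$. So $\dist(x,W)\le|x-z|+\eta_K\le|x-a|$. Hence $\dist(\cdot,\beta_K)\le\dist(\cdot,\Lambda)$ on $K''$. On $\overline K\setminus K''$ we have $\dist(\cdot,W)\le C\eta_K$. Therefore
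\[
\E\card\beta_K\le n\,m(K)(t+C\varepsilon_K),\qquad \E\,\cE(\beta_K,K)\le m(K)\big(t^{-r/d}J+C\varepsilon_K\big).
\]

Let $S_K\subset[0,\infty)^2$ be the set of possible values of $(\card\beta_K,\cE(\beta_K,K))$. The expectation of this vector lies in the convex hull of $S_K$. The Shapley--Folkman lemma \cite{St} states that a point of $\sum_K\operatorname{conv}S_K\subset\R^2$ is a sum of points $s_K\in\operatorname{conv}S_K$, with $s_K\in S_K$ for all but at most two indices. Apply it to the sum of the expectations. In the ordinary cubes, use the corresponding realizations of $\beta_K$. In an exceptional cube, use a cubic grid of mesh $\eta_K$; it has at most $Cn\,m(K)$ points and costs at most $Cm(K)$. The union of these grids has the required properties.
\end{proof}

The two lemmas give a remainder in Zador's theorem. We make no attempt to optimize it.

\begin{prop}\label{remainder}
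$\big|\int p_nh\,d\lambda_d-J\big|\le Cn^{-1/(2d)}$. Equivalently, $n^{r/d}e_{n,r}^r(P)=Q_r(P)+O(n^{-1/(2d)})$.
\end{prop}

\begin{proof}[\textbf{Proof}]
We may assume that $n$ is large. Tile $\R^d$ by cubes of side $\ell=n^{-1/(2d)}$, and let $A$ be the union of the admissible ones; there are finitely many. Put
\[
\varepsilon(x)=\eta_n(x)/\ell+\ell/\delta(x)=\ell\,\big(h(x)^{-1/d}+1/\delta(x)\big).
\]
If $\varepsilon(x)<1/(2L)$, the cube containing $x$ is admissible. So $\varepsilon\ge1/(2L)$ on $A^c$. Since $d\ge2$, we have $\int\varepsilon h\le C\ell$. Hence $m(A^c)\le C\ell$, and $R\le C\ell$ in Lemma \ref{upper}. Summing Lemma \ref{lower} over the admissible cubes gives $\int p_nh\ge J-C\ell$.

For the upper bound we must also cover $A^c$. Let $N=n\ell$. Let $\beta'$ consist of the origin and, for each $j\ge0$ with $2^{j/r}\le N^{1/d}$, of a cubic grid of mesh $N^{-1/d}2^{j(1+1/r)}$ in $B(0,2^j)$. Then $\card\beta'\le CN$, and $\dist(x,\beta')\le CN^{-1/d}\jp x^{1+1/r}$ for all $x$. Thus
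\[
\cE(\beta',A^c)\le C\ell^{-r/d}\int_{A^c}\jp x^{r+1}h^{1+r/d}\le C\ell^{-r/d}\int\jp x^{r+1}(\varepsilon h)^{1+r/d}\le C\ell .
\]
Take $\beta$ from Lemma \ref{upper} with $t=1-C'\ell$, where $C'$ is large enough that $\card(\beta\cup\beta')\le n$. By optimality, $\int p_nh\le\cE(\beta\cup\beta',\R^d)\le J+C\ell$.
\end{proof}

\section{The local law}

We write $\|D\varphi\|$ for the total variation on $\R^d$ of a function $\varphi\in BV(\R^d)$.

\begin{thm}\label{main}
Let $d\ge2$ and $r>0$, and assume \textbf{(A)}. There are constants $C,c,\omega>0$ such that the following holds for every $n\ge1$ and every cube $K$ with centre $x_0$ and side $\rho\le\delta(x_0)$.
\begin{itemize}
\item[$(a)$] For every $\varphi\in BV(\R^d)$ vanishing outside $K$,
\[
\Big|\int\varphi\,\Big(M_n-\frac Jd\,I_d\Big)d\lambda_d\Big|\le C\jp{x_0}^\omega\sqrt{\rho\,\eta_n(x_0)}\;\|D\varphi\| .
\]
\item[$(b)$] If $\gamma:=\jp{x_0}^\omega\sqrt{\eta_n(x_0)/\rho}\le c$, then
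$\displaystyle\Big|\frac{\card(\alpha_n\cap K)}{n\,m(K)}-1\Big|\le C\gamma$.
\end{itemize}
Moreover, for every $\varphi\in C^1(\R^d)$ for which the right-hand side is finite,
\begin{equation}\label{global}
\Big|\int\varphi\,\Big(M_n-\frac Jd\,I_d\Big)d\lambda_d\Big|\le C\int\jp x^\omega\,\eta_n^{1/2}\,\big(|\varphi|+|\nabla\varphi|\big)\,dx .
\end{equation}
\end{thm}

\begin{rem}
Let $N=n\,m(K)$, so that $\sqrt{\eta_n(x_0)/\rho}\asymp N^{-1/(2d)}$, and put $\xi=X-\widehat X^{\alpha_n}$. Take $\varphi=h\mathbf 1_K$. For $x_0$ in a compact set and $N$ larger than a constant, the theorem gives
\begin{align*}
\card(\alpha_n\cap K)&=N\big(1+O(N^{-1/(2d)})\big),\\
\E\big[\,|\xi|^{r-2}\,\xi\otimes\xi\;\mathbf 1_{\{X\in K\}}\big]&=N\,\frac{Q_r(P)}{d\,n^{1+r/d}}\,\big(I_d+O(N^{-1/(2d)})\big).
\end{align*}
Thus the distortion is equally shared and the error is isotropic on every large group of neighbouring cells, however slowly its size grows with $n$.
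\end{rem}

We need two lemmas. In both, $B=B(x_0,\rho)$ is a ball with
\begin{equation}\label{range}
L\,\eta_n(x_0)\le\rho\le2\delta(x_0).
\end{equation}
We put $h_0=h(x_0)$ and $\sigma=\sqrt{\eta_n(x_0)/\rho}$. For a function or vector field $V$ with compact support in $B$, let $[V]_j=\max_{0\le i\le j}\rho^i\|D^iV\|_\infty$, using operator norms. For a vector field $V$ and a set $H$, define
\[
T_H(V)=\int_H\big(r\,\nabla V:M_n+(\dv V-V\cdot\nabla U)\,p_n\big)\,h\,d\lambda_d .
\]

\begin{lem}\label{slip}
Let $V\in C_c^2(B;\R^d)$ with $[V]_2\le\rho$. Let $H$ be either $\R^d$, or an open half-space such that $V(x)$ is parallel to $\partial H$ for all $x$. Then $|T_H(V)|\le Ch_0\rho^d\sigma$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $|\varepsilon|\le1/2$. The map $\mathrm{id}+\varepsilon V$ is a diffeomorphism of $\R^d$ which preserves $B$ and $H$. Hence the map $\Psi=\mathrm{id}+\varepsilon V\mathbf 1_H$ is a bijection of $\R^d$, and it is $2$-Lipschitz on each of $H$ and $H^c$. The grid $\Psi(\alpha_n)$ has $n$ points. By optimality and a change of variable on each side of $\partial H$,
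\begin{equation}\label{comp}
0\le\int\Big(\dist\big(\Psi(x),\Psi(\alpha_n)\big)^r f(\Psi(x))\det\nabla\Psi(x)-\dist(x,\alpha_n)^rf(x)\Big)\,dx .
\end{equation}
Put $b=C_0\eta_n(x_0)\le\rho/200$, and let $2B$ and $3B$ be the concentric balls of radii $2\rho$ and $3\rho$. By Lemma \ref{cells}$(a)$, $|x-\pi_n(x)|\le b$ whenever $x$ or $\pi_n(x)$ lies in $3B$. We bound the integrand of \eqref{comp} in three regions.

\emph{Outside $2B$.} Neither $x$ nor $\pi_n(x)$ is moved, so the integrand is at most $0$.

\emph{In $2B$, within distance $b$ of $\partial H$.} This layer has volume at most $Cb\rho^{d-1}$. Given $x$ in it, choose $x'$ on the same side as $x$, at distance $2b$ from $\partial H$, with $|x-x'|\le2b$. Then $\pi_n(x')$ is also on this side, and $|x-\pi_n(x')|\le3b$. So $\dist(\Psi(x),\Psi(\alpha_n))\le6b$, and the integrand is at most $Cf(x_0)b^r$.

\emph{In the rest of $2B$.} Here $x$ and $a=\pi_n(x)$ are on the same side. If $x\notin H$, the integrand is at most $0$. Let $x\in H$ and $y=x-a\ne0$. Then
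\[
\Psi(x)-\Psi(a)=y+\varepsilon\nabla V(x)y+O(|\varepsilon|\,|y|^2/\rho),
\]
and the length of this vector lies between $|y|/2$ and $3|y|/2$. Taylor's formula gives
\[
|\Psi(x)-\Psi(a)|^r=|y|^r\Big(1+r\varepsilon\,\frac{y\cdot\nabla V(x)y}{|y|^2}+O(\varepsilon^2+b/\rho)\Big).
\]
Since $\rho|\nabla U|+\rho^2|D^2U|\le C$ on $2B$, we also have
\[
f(\Psi(x))\det\nabla\Psi(x)=f(x)\big(1+\varepsilon(\dv V-V\cdot\nabla U)(x)+O(\varepsilon^2)\big).
\]

Insert these bounds into \eqref{comp} and normalize as in \eqref{norm}. The layer contributes $O(h_0b\rho^{d-1})$ to $T_H(V)$. We obtain
\[
0\le\varepsilon\,T_H(V)+Ch_0\rho^d(\varepsilon^2+\sigma^2).
\]
It remains to take $\varepsilon=\pm\sigma$.
\end{proof}

\begin{lem}\label{fluid}
\begin{itemize}
\item[$(a)$] If $w\in C_c^2(B)$ and $[w]_2\le1$, then $\big|\int w\,(M_n-\frac1d\,p_nI_d)\,d\lambda_d\big|\le C\rho^d\sigma$.
\item[$(b)$] If $Z\in C_c^3(B;\R^d)$ and $[Z]_3\le\rho$, then $\big|\int p_n\dv Z\,d\lambda_d\big|\le C\rho^d\sigma$.
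\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof}]
Multiplication by $h/h_0$ or by $h_0/h$ increases $[\cdot]_j$, $j\le3$, by at most a constant factor.

$(a)$ Let $e,e'$ be orthogonal unit vectors. Put
\[
V=\frac{h_0}h\,w\,e,\qquad H_t=\{x:(x-x_0)\cdot e'>t\},\qquad \psi(x)=(x-x_0)\cdot e'+\rho .
\]
The field $V$ is parallel to every $\partial H_t$, and $\psi=\int_{-\rho}^\rho\mathbf 1_{H_t}\,dt$ on $B$. Moreover $\nabla(\psi V)=\psi\nabla V+V\otimes e'$ and $\dv(\psi V)=\psi\dv V$. Hence
\[
T_{\R^d}(\psi V)-\int_{-\rho}^{\rho}T_{H_t}(V)\,dt=r\,h_0\int w\;e\cdot M_ne'\,d\lambda_d .
\]
We have $[\psi V]_2\le C\rho$ and $[V]_2\le C$. By Lemma \ref{slip} and linearity, the left-hand side is $O(h_0\rho^d\sigma)$.

Use this estimate for the pairs $(e_i,e_j)$ and $\big((e_i+e_j)/\sqrt2,(e_i-e_j)/\sqrt2\big)$ built from the canonical basis. It bounds the off-diagonal entries of $\int wM_n$ and the differences of its diagonal entries. This proves $(a)$.

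$(b)$ Let $V=(h_0/h)Z$. Apply $(a)$ to the entries of $(h/h_0)\nabla V$. Since $\nabla h=-\frac d{d+r}\,h\nabla U$, we get
\begin{align*}
T_{\R^d}(V)&=\int p_n\Big(\Big(1+\frac rd\Big)\dv V-V\cdot\nabla U\Big)h\,d\lambda_d+O(h_0\rho^d\sigma)\\
&=\Big(1+\frac rd\Big)h_0\int p_n\dv Z\,d\lambda_d+O(h_0\rho^d\sigma).
\end{align*}
The left-hand side is $O(h_0\rho^d\sigma)$ by Lemma \ref{slip}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Step 1: smooth averages.} Let $\zeta\ge0$ be smooth and even, with compact support in the open unit ball and integral $1$. Put
\[
\zeta_t=t^{-d}\zeta(\cdot/t),\qquad \bar p(x,t)=\zeta_t*p_n(x),\qquad q_n=\bar p(0,\delta(0)).
\]
The sequence $(q_n)$ is bounded, by Lemma \ref{cells}$(b)$. We claim that, with $\omega_0=(1+r)(1+\kappa)$,
\begin{equation}\label{moll}
\Big|\zeta_t*M_n(x)-\frac{q_n}d\,I_d\Big|\le C\jp x^{\omega_0}\sqrt{\eta_n(x)/t}\qquad(x\in\R^d,\ 0<t\le2\delta(x)).
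\end{equation}

By \eqref{rays}, there is $C_2\ge1$ such that $\eta_n(sx)\le C_2\eta_n(x)$ for $0\le s\le1$. If $t<L\eta_n(x)$ or $\delta(x)<LC_2\eta_n(x)$, the square root in \eqref{moll} is bounded below, and the claim follows from Lemma \ref{cells}$(b)$. So assume that neither holds.

The derivatives of $\zeta_t$ are divergences: $\partial_j\zeta_t=\dv(\zeta_te_j)$ and $\partial_t\zeta_t(z)=-t^{-1}\dv(z\zeta_t(z))$. Lemma \ref{fluid}$(b)$ therefore gives
\begin{equation}\label{grad}
|\nabla_x\bar p(x',t')|+|\partial_t\bar p(x',t')|\le C\,\eta_n(x')^{1/2}\,t'^{\,-3/2}
\qquad\text{if } L\eta_n(x')\le t'\le2\delta(x').
\end{equation}
Integrate \eqref{grad} along the three segments
\[
(x,t)\ \longrightarrow\ (x,\delta(x))\ \longrightarrow\ (0,\delta(x))\ \longrightarrow\ (0,\delta(0)).
\]
They stay in the range of \eqref{grad}, because $\delta(sx)\ge\delta(x)\ge LC_2\eta_n(x)\ge L\eta_n(sx)$. The first and third segments contribute at most $C\sqrt{\eta_n(x)/t}$. The second contributes at most $C|x|\,\delta(x)^{-1}\sqrt{\eta_n(x)/t}$. Hence $|\bar p(x,t)-q_n|\le C\jp x^{1+\kappa}\sqrt{\eta_n(x)/t}$. Together with Lemma \ref{fluid}$(a)$ for $w=t^d\zeta_t(x-\cdot)$, this proves \eqref{moll}.

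\medskip
\emph{Step 2: functions of bounded variation.} Put $G=M_n-\frac{q_n}dI_d$ and $t_j=2^{-j}\rho$, and let $\varphi$ be as in $(a)$. The matrix $G$ is locally bounded, $\zeta$ is even, and $\varphi*\zeta_t*\zeta_t\to\varphi$ in $L^1$. Telescoping gives
\[
\int\varphi\,G=\int(\varphi*\zeta_\rho)(\zeta_\rho*G)+\sum_{j\ge0}\int\big(\varphi*(\zeta_{t_{j+1}}-\zeta_{t_j})\big)\big((\zeta_{t_{j+1}}+\zeta_{t_j})*G\big).
\]
We have $\|\varphi*\zeta_\rho\|_1\le\rho\|D\varphi\|$ and $\|\varphi*(\zeta_{t_{j+1}}-\zeta_{t_j})\|_1\le Ct_j\|D\varphi\|$. These functions vanish outside $B(x_0,10d\,\delta(x_0))$, so \eqref{moll} yields
\begin{equation}\label{bv}
\Big|\int\varphi\,G\Big|\le C\jp{x_0}^{\omega_0}\|D\varphi\|\sum_{j\ge0}\sqrt{t_j\,\eta_n(x_0)}\le C\jp{x_0}^{\omega_0}\sqrt{\rho\,\eta_n(x_0)}\;\|D\varphi\| .
\end{equation}

\medskip
\emph{Step 3: global test functions.} The function $\delta$ varies slowly. So there is a smooth partition of unity $(\chi_j)$ such that $\chi_j$ is supported in a cube of centre $x_j$ and side $\delta(x_j)$, $|\nabla\chi_j|\le C/\delta(x_j)$, and the cubes have bounded overlap \cite[Section 1.4]{H}. Apply \eqref{bv} to each $\chi_j\varphi$ and sum. With $\omega=\omega_0+\kappa$, we get
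\begin{equation}\label{globq}
\Big|\int\varphi\,G\Big|\le C\int\jp x^{\omega}\,\eta_n^{1/2}\,\big(|\varphi|+|\nabla\varphi|\big)\,dx .
\end{equation}
If the right-hand side is finite, then $\varphi G$ is integrable by Lemma \ref{cells}$(b)$, which justifies the summation.

\medskip
\emph{Step 4: the constant.} Take $\varphi=h$ in \eqref{globq}, and take the trace. This gives $|\int p_nh-q_n|\le Cn^{-1/(2d)}$. By Proposition \ref{remainder}, $|q_n-J|\le Cn^{-1/(2d)}$. Since $h$ is bounded, $n^{-1/(2d)}\le C\sqrt{\eta_n(x)/t}$ for all $x$ and all $t\le2$. So \eqref{moll} holds with $J$ in place of $q_n$. Repeating Steps 2 and 3 with $J$ proves $(a)$ and \eqref{global}.

\medskip
\emph{Step 5: counting the points.} Let $N=\card(\alpha_n\cap K)$. By $(a)$ with $\varphi=h\mathbf 1_K$,
\begin{equation}\label{energyK}
|\cE(\alpha_n,K)-J\,m(K)|\le C\gamma\,m(K).
\end{equation}
Divide $K$ into $k^d$ equal cubes $K'$, where $k=\lceil\sqrt{\rho/\eta_n(x_0)}\,\rceil$. Then $\varepsilon_{K'}\le C\gamma$ and $m(K')\le C\gamma\,m(K)$. In particular these cubes are admissible if $c$ is small. Summing Lemma \ref{lower} over them and using \eqref{energyK}, we obtain $N\ge(1-C\gamma)\,n\,m(K)$.

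For $t\in[1,2]$, Lemma \ref{upper} provides a grid $\beta$ with $\card\beta\le(t+C_3\gamma)\,n\,m(K)$. Suppose that $N\ge(t+C_3\gamma)\,n\,m(K)$. Then $(\alpha_n\setminus K)\cup\beta$ has at most $n$ points. Outside $K$, the distance to the grid can increase only at points $x$ with $\pi_n(x)\in K$. By Lemma \ref{cells}$(a)$, these points are within $C_0\eta_n(x_0)$ of $\partial K$, hence within $C\eta_n(x_0)$ of $\beta$. They cost at most $C\gamma^2m(K)$. By optimality,
\[
\cE(\alpha_n,K)\le t^{-r/d}J\,m(K)+C\gamma\,m(K).
\]
With \eqref{energyK}, this forces $t\le1+C_4\gamma$. So the supposition fails for $t=1+2C_4\gamma$, which is at most $2$ if $c$ is small. This proves $(b)$.
\end{proof}

\section{Expansion of the weak error}

In this section $r=2$. Let $\mathcal F$ be the set of functions $F\in C^3(\R^d)$ whose derivatives up to order $3$ grow at most polynomially. To cover dilated grids, we integrate against a density $g$ which may differ from the density $f$ for which $\alpha_n$ is optimal.

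\begin{thm}\label{weak}
Let $d\ge2$, let $f$ satisfy \textbf{(A)}, and let $(\alpha_n)$ be $L^2$-optimal for $f\cdot\lambda_d$. Let $Y$ have a positive $C^2$ density $g$ such that $(|\nabla g|+|D^2g|)/g$ grows at most polynomially and
\begin{equation}\label{integ}
\int\jp x^k\,g\,f^{-\frac5{2(d+2)}}\,dx<\infty\qquad\text{for all }k.
\end{equation}
Then, for every $F\in\mathcal F$,
\begin{equation}\label{expansion}
\E F(Y)-\E F(\widehat Y^{\alpha_n})=\frac{J_{2,d}}{2d}\,n^{-2/d}\int\nabla F\cdot\nabla\log\!\Big(g\,h^{-\frac{2(d+1)}d}\Big)\;g\,h^{-2/d}\,d\lambda_d+O\big(n^{-5/(2d)}\big).
\end{equation}
\end{thm}

\begin{proof}[\textbf{Proof}]
Below, $k$ denotes an exponent which may change from line to line. Condition \eqref{integ} says that
\begin{equation}\label{five}
\int\jp x^k\,g\,\eta_n^{5/2}\,dx=O(n^{-5/(2d)})\qquad\text{for all }k.
\end{equation}
Put $y=x-\pi_n(x)$. By Lemma \ref{cells}$(b)$, $|y|\le C\jp x$ and $|y|^3\le C\jp x^k\eta_n^{5/2}$. Taylor's formula at $x$ gives
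\[
F(x)-F(\pi_n(x))=\nabla F(x)\cdot y-\tfrac12\,D^2F(x):y\otimes y+O\big(\jp x^k\eta_n(x)^{5/2}\big).
\]
The function $\frac12\dist(\cdot,\alpha_n)^2=\frac12\eta_n^2p_n$ is locally Lipschitz, with gradient $y$ almost everywhere. Also $y\otimes y=\eta_n^2M_n$. Integrate against $g$, and integrate the first term by parts. By \eqref{five},
\[
\E F(Y)-\E F(\widehat Y^{\alpha_n})=-\frac12\int\eta_n^2\big(p_n\dv(g\nabla F)+g\,D^2F:M_n\big)\,d\lambda_d+O(n^{-5/(2d)}).
\]
Apply \eqref{global} to $\varphi=\eta_n^2\dv(g\nabla F)$ and to $\varphi=\eta_n^2\,g\,\partial_{ij}F$. In both cases $|\varphi|+|\nabla\varphi|\le C\jp x^kg\,\eta_n^2$. By \eqref{five} again, we may replace $p_n$ by $J$ and $M_n$ by $\frac JdI_d$, at a cost $O(n^{-5/(2d)})$. With $v=h^{-2/d}$, the main term becomes
\[
-\frac J2\,n^{-2/d}\int v\Big(\dv(g\nabla F)+\frac1d\,g\,\Delta F\Big)d\lambda_d
=\frac J{2d}\,n^{-2/d}\int\nabla F\cdot\big((d+1)\,g\nabla v+v\nabla g\big)\,d\lambda_d .
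\]
The integrations by parts are justified because $g$ and $gv$ are integrable against any polynomial. Finally, $(d+1)g\nabla v+v\nabla g=gv\,\nabla\log(g\,v^{d+1})$.
\end{proof}

\begin{cor}\label{corRR}
Let $d\ge2$, let $X\sim P$ satisfy \textbf{(A)}, and let $(\alpha_n)$ be $L^2(P)$-optimal. For every $F\in\mathcal F$,
\[
\E F(X)=\E F(\widehat X^{\alpha_n})+\frac{Q_2(P)}{2d}\Big(\int\Delta F\;h\,d\lambda_d\Big)\,n^{-2/d}+O(n^{-5/(2d)}).
\]
In particular, the Richardson--Romberg extrapolation satisfies
\[
\frac{2^{2/d}\,\E F(\widehat X^{\alpha_{2n}})-\E F(\widehat X^{\alpha_n})}{2^{2/d}-1}=\E F(X)+O(n^{-5/(2d)}).
\]
\end{cor}

\begin{proof}[\textbf{Proof}]
Take $g=f$. Condition \eqref{integ} holds since $5<2(d+2)$. We have $f\,h^{-2/d}=\|f\|_{d/(d+2)}\,h$, and $f\,h^{-2(d+1)/d}$ is a constant multiple of $1/h$. So the integral in \eqref{expansion} equals
\[
-\|f\|_{\frac d{d+2}}\int\nabla F\cdot\nabla h\,d\lambda_d=\|f\|_{\frac d{d+2}}\int\Delta F\;h\,d\lambda_d .\qedhere
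\]
\end{proof}

The choice $F(x)=|x|^2$ shows that the order $n^{-2/d}$ is exact for these grids. The next corollary removes this term with a single grid and positive weights.

\begin{cor}\label{super}
Let $d\ge2$, and let the density $g$ of $Y$ satisfy \textbf{(A)}. Let $(\alpha_n)$ be $L^2$-optimal for the density $f$ proportional to $g^{\frac{d+2}{2(d+1)}}$. Then, for every $F\in\mathcal F$,
\[
\E F(Y)=\sum_{a\in\alpha_n}\mathbb P\big(\widehat Y^{\alpha_n}=a\big)\,F(a)+O(n^{-5/(2d)}).
\]
\end{cor}

\begin{proof}[\textbf{Proof}]
The density $f$ satisfies \textbf{(A)}. Condition \eqref{integ} holds because $g\,f^{-5/(2(d+2))}$ is a multiple of a positive power of $g$. Here $h$ is proportional to $g^{d/(2(d+1))}$. So $g\,h^{-2(d+1)/d}$ is constant, and the integral in \eqref{expansion} vanishes.
\end{proof}

\section{Examples}

\subsection{The multivariate Gaussian distribution}

For a Gaussian distribution, the auxiliary grid of Corollary \ref{super} is a dilatation of the usual optimal grid. No new optimization is needed; only the Voronoi weights have to be recomputed.

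\begin{prop}\label{gauss}
Let $d\ge2$, let $X\sim\mathcal N(\mu;\Sigma)$ with $\Sigma$ positive definite, and let $(\alpha_n)$ be $L^2$-optimal for $X$. Let $\theta>0$ with $\theta^2>\frac5{2(d+2)}$, and put
\[
\theta_d=\sqrt{\frac{2(d+1)}{d+2}},\qquad \tau=1-\frac2{(d+2)\theta^2}.
\]
For every $F\in\mathcal F$,
\[
\E F(X)-\E F\big(\widehat X^{\alpha_n^{\theta,\mu}}\big)=(\theta_d^2-\theta^2)\,c_\theta\;\E\,\Delta F\Big(\mu+\frac{X-\mu}{\sqrt\tau}\Big)\;n^{-2/d}+O(n^{-5/(2d)}),
\]
where $c_\theta=\pi J_{2,d}\,(d+2)\,d^{-2}(\det\Sigma)^{1/d}\,\tau^{-1-d/2}$. In this range, $\theta_d$ is therefore the only scaling number for which the error is $o(n^{-2/d})$ for all $F\in\mathcal F$. For $\theta=\theta_d$ the error is $O(n^{-5/(2d)})$.
\end{prop}

\begin{proof}[\textbf{Proof}]
By scaling, $\alpha_n^{\theta,\mu}$ is $L^2$-optimal for $\mathcal N(\mu;\theta^2\Sigma)$. Apply Theorem \ref{weak} with $f$ the density of this distribution and $g$ the density of $X$. Condition \eqref{integ} is the stated condition on $\theta$.

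The function $h$ is the density of $\mathcal N(\mu;\frac{d+2}d\theta^2\Sigma)$. Let $g_\tau$ be the density of $\mathcal N(\mu;\Sigma/\tau)$. Direct computation gives
\begin{align*}
\nabla\log\big(g\,h^{-2(d+1)/d}\big)&=\frac{\theta_d^2-\theta^2}{\theta^2}\,\Sigma^{-1}(x-\mu),\\
g\,h^{-2/d}&=2\pi\theta^2\,\frac{d+2}d\,(\det\Sigma)^{1/d}\,\tau^{-d/2}\,g_\tau .
\end{align*}
Since $\Sigma^{-1}(x-\mu)\,g_\tau=-\tau^{-1}\nabla g_\tau$, an integration by parts in \eqref{expansion} gives the formula. Uniqueness follows by taking $F(x)=|x|^2$.
\end{proof}

\begin{rem}
The number $\theta_d$ is Sagna's $\theta^\star$ for $r=2$ and $s=d+2$. For general $r$ and $s$, the grid $\alpha_n^{\theta^\star,\mu}$ is $L^r$-optimal for $\mathcal N(\mu;(\theta^\star)^2\Sigma)$, whose point density $h$ is the $L^s$-optimal point density of $X$. So Theorem \ref{main}$(b)$ refines the empirical measure theorem of \cite{S} for these grids: it holds with a rate, and in every cube containing many points.
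\end{rem}

\subsection{Other distributions}

Hypothesis \textbf{(A)} holds for finite mixtures of nondegenerate Gaussian distributions. It also holds for every density $e^{-U}$ with $U\in C^3$ convex and with derivatives of polynomial growth, because then $x\cdot\nabla U(x)\ge U(x)-U(0)\to\infty$. Products of logistic distributions are an example. Corollaries \ref{corRR} and \ref{super} apply to all of these. Densities with a boundary, such as the exponential and Gamma densities studied in \cite{S}, are not covered.

\begin{rem}
Two questions are not settled here. First, we do not know whether the exponent $5/(2d)$ can be improved. Second, Theorem \ref{main} determines the local averages of $|u_n|^s$ only for $s=r$. It therefore does not decide the conjecture of \cite{S} that the dilated Gaussian grids are asymptotically $L^s$-optimal for $s\ne r$.
\end{rem}

\begin{thebibliography}{99}
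\bibitem{ACO} G. Alberti, R. Choksi and F. Otto. Uniform energy distribution for an isoperimetric problem with long-range interactions. \emph{J. Amer. Math. Soc.} 22 (2009), 569--605.
\bibitem{AS} S. Armstrong and S. Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} 49 (2021), 46--121.
\bibitem{AI} A. D. Ayd{\i}n and M. Iacobelli. Local crystallization in three-dimensional quantization. arXiv:2610.28547 (2026).
\bibitem{BP} G. Boutoille and G. Pag\`es. Zador theorem for optimal quantization with respect to Bregman divergences. arXiv:2604.02354 (2026).
\bibitem{B} J. A. Bucklew. Two results on the asymptotic performance of quantizers. \emph{IEEE Trans. Inform. Theory} 30 (1984), 341--348.
\bibitem{CK} M. Chipot and D. Kinderlehrer. Equilibrium configurations of crystals. \emph{Arch. Rational Mech. Anal.} 103 (1988), 237--277.
\bibitem{DGLP} S. Delattre, S. Graf, H. Luschgy and G. Pag\`es. Quantization of probability distributions under norm-based distortion measures. \emph{Statist. Decisions} 22 (2004), 261--282.
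\bibitem{EN} R. El Nmeir. $L^s$-rate optimality of dilated/contracted $L^r$-optimal and greedy quantization sequences. arXiv:2007.14025 (2020).
\bibitem{G} A. Gersho. Asymptotically optimal block quantization. \emph{IEEE Trans. Inform. Theory} 25 (1979), 373--380.
\bibitem{GL} S. Graf and H. Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. 1730, Springer, 2000.
\bibitem{GLP1} S. Graf, H. Luschgy and G. Pag\`es. Distortion mismatch in the quantization of probability measures. \emph{ESAIM Probab. Stat.} 12 (2008), 127--153.
\bibitem{GLP2} S. Graf, H. Luschgy and G. Pag\`es. The local quantization behavior of absolutely continuous probabilities. \emph{Ann. Probab.} 40 (2012), 1795--1828.
\bibitem{H} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{LMP} V. Lemaire, T. Montes and G. Pag\`es. New weak error bounds and expansions for optimal quantization. \emph{J. Comput. Appl. Math.} 371 (2020), 112670.
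\bibitem{LP} H. Luschgy and G. Pag\`es. \emph{Marginal and Functional Quantization of Stochastic Processes}. Springer, 2023.
\bibitem{P} G. Pag\`es. \emph{Numerical Probability: An Introduction with Applications to Finance}. Springer, 2018.
\bibitem{PP} G. Pag\`es and J. Printems. Optimal quadratic quantization for numerics: the Gaussian case. \emph{Monte Carlo Methods Appl.} 9 (2003), 135--165.
\bibitem{S} A. Sagna. Universal $L^s$-rate-optimality of $L^r$-optimal quantizers by dilatation and contraction. arXiv:0707.1808 (2007).
\bibitem{St} R. M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37 (1969), 25--38.
\bibitem{ZF} R. Zamir and M. Feder. On lattice quantization noise. \emph{IEEE Trans. Inform. Theory} 42 (1996), 1152--1159.
\end{thebibliography}

\end{document}
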